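\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{thm}{\bf\thethm.}\ }
\newcommand{\un}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\StMod}{\mathsf{StMod}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\ppdim}{\mathrm{ppdim}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\bf The ghost number\\of a finite abelian $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
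\maketitle

\noindent{\footnotesize{\bf Abstract:} Let $k$ be a field of characteristic $p$. We compute the ghost number of the group algebra over $k$ of every finite abelian $p$-group. The tool is the trace functor used by Bouc and Stancu, taken with respect to a generic group of units of the group algebra. It follows that no group of order $p^n$ has a smaller ghost number than the elementary abelian one, which completes the proof of a conjecture of Christensen and Wang. We also determine the permutation dimension of the elementary abelian $2$-groups.

\medskip\noindent{\bf Keywords:} Ghost, Tate cohomology, stable category, trace, permutation module.}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, and let $G$ be a non-trivial finite $p$-group. A homomorphism of $kG$-modules is a \emph{ghost} if it induces the zero map on Tate cohomology in every degree. The analogue for $kG$ of Freyd's generating hypothesis asserts that every ghost between finite dimensional modules factors through a projective module. Benson, Chebolu, Christensen and Min\'a\v{c} (\cite{BCCM}) showed that this holds only when $G$ has order $2$ or $3$. To measure the failure, the last three authors introduced in \cite{CCM} the \emph{ghost number} $\gh(kG)$. It is the least integer $n$ such that every composite of $n$ ghosts between finite dimensional $kG$-modules factors through a projective module.

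For an abelian group $G=C_{q_1}\times\cdots\times C_{q_r}$, with $2\le q_1\le\cdots\le q_r$, they proved that
$$\lfloor q_1/2\rfloor+\sum_{i=2}^r(q_i-1)\;\le\;\gh(kG)\;\le\;\sum_{i=1}^r(q_i-1).$$
This gives the ghost number when $q_1=2$, and they also computed it for cyclic groups. Christensen and Wang (\cite{CW}) settled some further groups of rank two, such as $C_3\times C_3$. As far as we know, the general case has remained open, even for $C_5\times C_5$. It is conjectured in \cite{CW} that every group $G$ of order $p^n$ satisfies
$$\gh\big(k(C_p)^n\big)\le\gh(kG)\le\gh(kC_{p^n}).$$
Altunbulak Aksu and Green (\cite{AG}) proved the second inequality. They also proved the first, except for certain extraspecial groups of odd order.

Our main result determines the ghost number of all abelian $p$-groups:

\begin{thm}\label{main}
Let $k$ be a field of characteristic $p$, and let $G=C_{q_1}\times\cdots\times C_{q_r}$ be an abelian $p$-group, with $2\le q_1\le\cdots\le q_r$. Then
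$$\gh(kG)=\lfloor q_1/2\rfloor+\sum_{i=2}^r(q_i-1).$$
Moreover, a composite of this many ghosts factors through a projective module even when the modules involved are infinite dimensional.
\end{thm}

The missing cases of the conjecture follow:

\begin{cor}\label{conj}
Let $G$ be a group of order $p^n$, with $n\ge1$. Then
$$\gh(kG)\;\ge\;\gh\big(k(C_p)^n\big)=(n-1)(p-1)+\lfloor p/2\rfloor.$$
Together with \cite{AG}, this proves the conjecture of Christensen and Wang.
\end{cor}

The method comes from the work of Bouc and Stancu (\cite{BS}) on cohomological Mackey functors. For a normal subgroup $N$ of $G$, they pass from $G$ to $G/N$ by taking the image $\tr_\un^NW$ of the trace map on a module $W$. This functor is not exact, but it is additive, and it sends free modules to free modules. We use it to pass from $G$ to its smallest cyclic factor. There, as in \cite{CCM}, a long Jordan block can be traded for a short one, which accounts for the term $\lfloor q_1/2\rfloor$.

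We do not take $N$ inside $G$. It is a shifted subgroup in the sense of Dade and Carlson (\cite{Da}, \cite{Ca}), which varies in an infinitesimal neighbourhood of the generic one. The neighbourhood is large enough for any composite of $\sum_{i\ge2}(q_i-1)$ ghosts to factor through the trace map. Genericity ensures that the Jordan type of $\tr_\un^NW$ does not vary in it. Generic Jordan types of restrictions, rather than of images of traces, are studied in \cite{FPS}. Our count of ghosts was suggested by the use of blow-ups in the Brian\c{c}on--Skoda theorem (\cite{LT}).

The modules which realize the ghost number also give information on permutation resolutions. Balmer and Gallauer (\cite{BG}) proved that, for any finite group $G$, every finite dimensional $kG$-module has a finite resolution by $p$-permutation modules. The supremum of the minimal lengths of these resolutions is the \emph{$p$-permutation dimension} $\ppdim_k(G)$ of Walsh (\cite{Wa}). It is equal to $p-2$ for $C_p$ (\cite{Wa}), and to $2$ for the Klein four group (Harman \cite{Ha}).

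\begin{prop}\label{perm}
Let $k$ be a field of characteristic $p$, and let $G$ be a finite group of $p$-rank $r\ge1$. Then:
\begin{enumerate}
\item $\ppdim_k(G)\ge 2r(p-1)-p$.
\item If $p=2$ and $G\cong(C_2)^r$, then $\ppdim_k(G)=2r-2$.
\end{enumerate}
\end{prop}

We do not know whether the bound in Assertion~1 is attained by $(C_p)^r$ when $p$ is odd and $r\ge2$.

In Section~2 we define the trace functor of the generic subgroup, and show that the trace map factors through two modules of small Loewy length. Section~3 recalls the known facts on ghosts that we need, including the lower bound. In Section~4 we factor a composite of ghosts through the trace map. Theorem~\ref{main} and Corollary~\ref{conj} are proved in Section~5, and Proposition~\ref{perm} in Section~6. The Appendix contains a standard construction relating unbounded complexes to the stable category.

\section{The trace functor of a generic subgroup}

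Modules are not assumed to be finite dimensional, unless we say so. We write $\StMod(kG)$ for the stable category of all $kG$-modules. It is triangulated, with shift $\Omega^{-1}$. A module killed by the radical of the group algebra is called \emph{trivial}.

\begin{nota}\label{notation}
Let $G=\langle g_1\rangle\times\cdots\times\langle g_r\rangle$ be an abelian $p$-group, where $g_i$ has order $q_i$ and $2\le q_1\le\cdots\le q_r$. We set
$$q=q_1,\qquad h=\lfloor q/2\rfloor,\qquad d=\sum_{i=2}^r(q_i-1).$$
Let $K=k(c_2,\ldots,c_r)$ be a field of rational functions. Let $\Lambda=KG$, and let $J$ be its radical. In $\Lambda$, we set
$$x=g_1-1,\qquad y_i=g_i-1-c_ix\quad(2\le i\le r).$$
\end{nota}

Since $q_i$ is a power of $p$ and $q_i\ge q$, we have $y_i^{q_i}=0$. Comparing dimensions gives
$$\Lambda=K[x,y_2,\ldots,y_r]/(x^q,y_2^{q_2},\ldots,y_r^{q_r}).$$

\npar\label{subgroup} Let $R=K[t_2,\ldots,t_r]/(t_2^{q_2},\ldots,t_r^{q_r})$. In $RG=\Lambda\otimes_KR$, set $z_i=y_i-t_ix$. As above,
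$$RG=R[x,z_2,\ldots,z_r]/(x^q,z_2^{q_2},\ldots,z_r^{q_r}).$$
So the units $1+z_i$ generate a group $N\cong C_{q_2}\times\cdots\times C_{q_r}$, and $RG$ is the group algebra over $R$ of $\langle g_1\rangle\times N$. The sum of the elements of $N$ is
$$\nu=z_2^{q_2-1}\cdots z_r^{q_r-1}.$$
For an $RG$-module $W$, the submodule $\tr_\un^NW=\nu W$ is killed by each $z_i$. It is therefore a module over
$$\bar\Lambda=RG/(z_2,\ldots,z_r)=R[x]/(x^q).$$
If $W$ is free over $RG$, then $\tr_\un^NW$ is free of the same rank over $\bar\Lambda$.

We view $\bar\Lambda$-modules as $\Lambda$-modules through $\Lambda\to RG\to\bar\Lambda$. This map sends $y_i$ to $t_ix$. Hence \emph{a $\bar\Lambda$-module which is killed by $x^a$ is killed by $J^a$}.

\begin{nota}
For a $\Lambda$-module $M$, we set $T(M)=\tr_\un^N(M\otimes_KR)$. We denote by $\tau_M:M\to T(M)$ the homomorphism of $\Lambda$-modules $m\mapsto\nu(m\otimes1)$.
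\end{nota}

A free $\bar\Lambda$-module need not be projective over $\Lambda$. The next lemma says that it behaves like a projective module with respect to $\tau_M$.

\begin{lem}\label{free}
Let $M$ be a $\Lambda$-module, and let $\varphi:T(M)\to F$ be a $\bar\Lambda$-linear map to a free $\bar\Lambda$-module. Then $\varphi\circ\tau_M$ factors through a free $\Lambda$-module.
\end{lem}
\begin{proof}
Write $F=\nu P\subseteq P$, where $P$ is a free $RG$-module. The finite dimensional $K$-algebra $RG$ is self-injective, so $P$ is injective. Thus $\varphi$ extends to an $RG$-linear map $\psi:M\otimes_KR\to P$. For $m\in M$, we have
$$\varphi\big(\tau_M(m)\big)=\psi\big(\nu(m\otimes1)\big)=\nu\,\psi(m\otimes1).$$
So $\varphi\circ\tau_M$ is the composite of a $\Lambda$-linear map $M\to P$ with $\nu:P\to F$. Finally, $P$ is free over $\Lambda$.
\end{proof}

The following is the only place where we use that the $c_i$ are indeterminates.

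\begin{lem}\label{constant}
Let $M_0$ be a $kG$-module, and let $M=M_0\otimes_kK$. Then $T(M)$ is a direct sum of $\bar\Lambda$-modules of the form $R[x]/(x^a)$, with $1\le a\le q$.
\end{lem}
\begin{proof}
Let $f\in k[c_2,\ldots,c_r]$ be non-zero. The element $f(c_2+t_2,\ldots,c_r+t_r)$ of $R$ differs from $f$ by a nilpotent element, so it is a unit. Hence there is a homomorphism of $k$-algebras $\iota:K\to R$ with $\iota(c_i)=c_i+t_i$. The induced map $KG\to RG$ fixes $x$, and sends $y_i$ to $z_i$. So it sends $\nu_0=y_2^{q_2-1}\cdots y_r^{q_r-1}$ to $\nu$.

There are isomorphisms of $RG$-modules
$$M\otimes_KR\;\cong\;M_0\otimes_kR\;\cong\;M\otimes_{K,\iota}R.$$
On the last of these modules, $\nu$ acts as $\nu_0\otimes1$, and $x$ acts as $x\otimes1$. The functor $-\otimes_{K,\iota}R$ is exact, because $K$ is a field. Therefore
$$T(M)\cong(\nu_0M)\otimes_{K,\iota}R$$
as $R[x]$-modules. Now $\nu_0M$ is a module over $K[x]/(x^q)$. Every such module, of any dimension, is a direct sum of modules $K[x]/(x^a)$. The lemma follows.
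\end{proof}

\begin{prop}\label{half}
Let $M_0$ be a $kG$-module, and let $M=M_0\otimes_kK$. There are $\Lambda$-modules $X'$ and $X''$, both killed by $J^h$, such that $\tau_M$ factors in $\StMod(\Lambda)$ through $X'\oplus\Omega X''$.
\end{prop}
\begin{proof}
By Lemma~\ref{constant}, we can write $T(M)=X'\oplus V$. Here $X'$ is a sum of modules $R[x]/(x^a)$ with $a\le h$, and $V$ is a sum of such modules with $a>h$. Since $R[x]/(x^a)\cong x^{q-a}\bar\Lambda$, there is an exact sequence of $\bar\Lambda$-modules
$$0\to V\to F\to X''\to0,$$
where $F$ is free, and $X''$ is a sum of modules $R[x]/(x^{q-a})$ with $a>h$. For these values of $a$, we have $q-a\le q-h-1\le h$. So $X'$ and $X''$ are killed by $x^h$, hence by $J^h$ (see \ref{subgroup}).

Let $\tau'':M\to V$ be the second component of $\tau_M$. By Lemma~\ref{free}, its composite with $V\to F$ is zero in $\StMod(\Lambda)$. The exact sequence gives a triangle $\Omega X''\to V\to F\to X''$, so $\tau''$ factors through $\Omega X''$.
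\end{proof}

\section{Ghosts}

In this section $G$ is any finite $p$-group, and $J$ is the radical of $kG$. The Loewy length of an algebra $A$ is denoted by $\ell\ell(A)$. The results are known, and we include their short proofs.

\npar\label{levels} We have $\hat H^i(G,M)=\sHom(\Omega^ik,M)$. Let $\C_0$ be the class of zero objects of $\StMod(kG)$. Let $\C_1$ be the class of objects isomorphic to a direct sum, possibly infinite, of modules $\Omega^ik$ with $i\in\Z$. For $n\ge2$, let $\C_n$ be the class of objects $X$ which fit in a triangle
$$X_1\to X\to X_2\to\Omega^{-1}X_1$$
with $X_1\in\C_1$ and $X_2\in\C_{n-1}$.

Each $\C_n$ is closed under $\Omega$, $\Omega^{-1}$ and finite direct sums. By the octahedral axiom, an extension of an object of $\C_a$ by an object of $\C_b$ lies in $\C_{a+b}$. In particular, a module killed by $J^n$ lies in $\C_n$.

\begin{lem}[see \cite{Ch}]\label{ghostlemma}
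Let $f:M\to M'$ be a composite of $n$ ghosts, and let $u:X\to M$ be a morphism with $X\in\C_n$. Then $fu=0$ in $\StMod(kG)$.
\end{lem}
\begin{proof}
This is clear for $n\le1$. For $n\ge2$, write $f=f'f_1$, where $f_1$ is the first ghost, and take a triangle as in \ref{levels}. Then $f_1u$ vanishes on $X_1$, so it factors through $X_2$. By induction, $f'f_1u=0$.
\end{proof}

\begin{prop}[\cite{CCM}, \cite{CW}]\label{lower}
Let $C$ be a central cyclic subgroup of $G$, of order $q\ge2$. Then
$$\gh(kG)\ge\lfloor q/2\rfloor-1+\ell\ell\big(k(G/C)\big).$$
\end{prop}
\begin{proof}
Let $g$ be a generator of $C$. Set $x=g-1$, $h=\lfloor q/2\rfloor$ and $A=kG/x^hkG$. The module $A$ is induced from the $kC$-module $k[x]/(x^h)$, and $1\le h<q$. So $\hat H^i(G,A)\cong\hat H^i\big(C,k[x]/(x^h)\big)$ has dimension one for all $i$. Right multiplication by an element of $J$ is a nilpotent endomorphism of $A$, so it is a ghost.

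An endomorphism of $A$ which factors through a projective module factors through the projection $kG\to A$. Any homomorphism $A\to kG$ has its image in the annihilator of $x^h$, which is $x^{q-h}kG\subseteq x^hkG$. So such an endomorphism is zero.

Finally $x^{h-1}A\cong k(G/C)$. Hence $J^nA\ne0$ for $n=h-2+\ell\ell\big(k(G/C)\big)$. Thus some composite of $n$ ghosts from $A$ to $A$ is non-zero in $\StMod(kG)$, and $\gh(kG)\ge n+1$.
\end{proof}

\section{Factoring ghosts through the trace map}

We return to Notation~\ref{notation}. Ghosts and the classes $\C_n$ now refer to $\Lambda=KG$. Since $\Lambda$ is commutative, $\Hom_\Lambda(Y,M)$ is a $\Lambda$-module for all $\Lambda$-modules $Y$ and $M$.

\begin{lem}\label{tower}
Let $Y_n\to\cdots\to Y_1\to Y_0=\Lambda$ be homomorphisms of $\Lambda$-modules. Suppose that the cone of each map $Y_{a+1}\to Y_a$ is isomorphic, in the bounded derived category, to a bounded complex of trivial modules. Then every composite $f:M\to M'$ of $n$ ghosts factors in $\StMod(\Lambda)$ through the natural map
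$$\pi_M:M=\Hom_\Lambda(Y_0,M)\to\Hom_\Lambda(Y_n,M).$$
\end{lem}
\begin{proof}
Let $I$ be an injective resolution of $M$, and set $X_a=\Hom_\Lambda(Y_a,I)$. These are bounded below complexes of $\Lambda$-modules, and $X_0=I$.

The functor $\Hom_\Lambda(-,I)$ preserves quasi-isomorphisms of bounded complexes. It sends a bounded complex of trivial modules to a bounded below complex of trivial modules. So the fibre of $X_a\to X_{a+1}$ is quasi-isomorphic to a bounded below complex of trivial modules.

Apply the functor $S$ of Lemma~\ref{stab}. The fibre of $S(X_a)\to S(X_{a+1})$ lies in $\C_1$. Hence the fibre of $M\cong S(X_0)\to S(X_n)$ lies in $\C_n$. By Lemma~\ref{ghostlemma}, $f$ factors through $M\to S(X_n)$. This map factors through $\pi_M$, because the chain map $M\to I\to X_n$ factors through the subcomplex $\Hom_\Lambda(Y_n,M)$ of $X_n$.
\end{proof}

\npar\label{Y} The powers of $J$ satisfy the hypothesis of Lemma~\ref{tower}, but we need a different tower. Let
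$$\Gamma=K[x,y_2,\ldots,y_r]/(y_2^{q_2},\ldots,y_r^{q_r}),\qquad\m=(x,y_2,\ldots,y_r)\subset\Gamma,$$
so that $\Lambda=\Gamma/x^q\Gamma$. With the convention $\m^{-1}=\m^0=\Gamma$, we set
$$Y_a=\m^a/x^q\m^{a-1}\qquad(a\ge0).$$
These are $\Lambda$-modules, and $Y_0=\Lambda$. The inclusions $\m^{a+1}\subseteq\m^a$ induce maps $Y_{a+1}\to Y_a$.

\begin{lem}\label{cones}
The modules $Y_a$ of \ref{Y} satisfy the hypothesis of Lemma~\ref{tower}.
\end{lem}
\begin{proof}
The $\Lambda$-module $W=\m^a/x^q\m^a$ has the two submodules
$$Y_{a+1}=\m^{a+1}/x^q\m^a\qquad\text{and}\qquad U=x^q\m^{a-1}/x^q\m^a.$$
Consider the two-term complex $Y_{a+1}\oplus U\to W$ given by the inclusions. Its quotient by the acyclic subcomplex $U\to U$ is the complex $Y_{a+1}\to W/U=Y_a$. Its quotient by the acyclic subcomplex $Y_{a+1}\to Y_{a+1}$ is the complex $U\to\m^a/\m^{a+1}$. Both terms of the latter are trivial modules.
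\end{proof}

\npar\label{basis} Let $\rho=(q_2-1,\ldots,q_r-1)$. We use multi-indices $\alpha=(\alpha_2,\ldots,\alpha_r)$ with $0\le\alpha_i\le\rho_i$, and we write $|\alpha|=\sum\alpha_i$. Let $\varepsilon_i$ be the multi-index with entry $1$ in position $i$ and $0$ elsewhere.

The ideal $\m^d$ is spanned by the monomials $x^jy^\alpha$ with $j+|\alpha|\ge d$. Since $|\alpha|\le|\rho|=d$, it is a free $K[x]$-module with basis
$$e_\alpha=x^{d-|\alpha|}y^\alpha.$$
We have $y_ie_\alpha=xe_{\alpha+\varepsilon_i}$, where the right hand side is read as $0$ if $\alpha_i=\rho_i$.

In characteristic $p$, the polynomial $(u-v)^{q_i-1}$ is equal to $\sum_{j=0}^{q_i-1}u^jv^{q_i-1-j}$. Applying this to $z_i=y_i-t_ix$ gives the following equality in $RG$:
$$\nu=\sum_\alpha e_\alpha\,t^{\rho-\alpha}.\eqno(*)$$
So the generators of $\m^d$ are the coefficients of the trace element of $N$. This is the reason for the next lemma.

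\begin{lem}\label{beta}
Let $M$ be a $\Lambda$-module with $\tr_\un^GM=0$. Then there is a homomorphism of $\Lambda$-modules $\beta:T(M)\to\Hom_\Lambda(Y_d,M)$ such that $\beta\circ\tau_M=\pi_M$.
\end{lem}
\begin{proof}
Write $v\in T(M)$ as $v=\sum_\alpha v_\alpha\otimes t^{\rho-\alpha}$, with $v_\alpha\in M$. Let $\beta(v):\m^d\to M$ be the $K[x]$-linear map sending $e_\alpha$ to $v_\alpha$.

Since $z_iv=0$, we have $y_iv=t_ixv$. Comparing the coefficients of $t^{\rho-\alpha}$ gives $y_iv_\alpha=xv_{\alpha+\varepsilon_i}$, where again the right hand side is $0$ if $\alpha_i=\rho_i$. By \ref{basis}, the map $\beta(v)$ is $\Gamma$-linear.

Next, $x^{q-1}\nu=x^{q-1}y^\rho$. This element lies in the socle of $\Lambda$, which is spanned by $\sum_{g\in G}g$. So it kills $M$, and $x^{q-1}v=0$. It follows that $\beta(v)$ vanishes on $x^{q-1}\m^d$, which contains $x^q\m^{d-1}$. Thus $\beta(v)$ defines an element of $\Hom_\Lambda(Y_d,M)$, and this element depends $\Lambda$-linearly on $v$.

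If $v=\tau_M(m)$, then $v_\alpha=e_\alpha m$ by $(*)$. Hence $\beta(v)=\pi_M(m)$.
\end{proof}

Combining Lemmas~\ref{tower}, \ref{cones} and \ref{beta}, we obtain:

\begin{prop}\label{factor}
Let $M$ be a $\Lambda$-module with $\tr_\un^GM=0$. Then every composite of $d$ ghosts with source $M$ factors in $\StMod(\Lambda)$ through $\tau_M$.\qed
\end{prop}

\section{The ghost number}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Notation~\ref{notation}, so the claim is that $\gh(kG)=d+h$. Take $C=\langle g_1\rangle$ in Proposition~\ref{lower}. Since $\ell\ell\big(k(G/C)\big)=d+1$, we get $\gh(kG)\ge d+h$.

For the converse, let $f_0:M_0\to M_0''$ be a composite of $d+h$ ghosts between arbitrary $kG$-modules. We must show that $f_0=0$ in $\StMod(kG)$.

\medskip\noindent$\bullet$ {\bf First step.} We may assume that $\tr_\un^GM_0=0$. Indeed, choose elements of $M_0$ whose traces form a basis of $\tr_\un^GM_0$. They generate a free submodule $P$ with socle $\tr_\un^GM_0$. As $P$ is injective, we have $M_0=P\oplus M_1$ for some submodule $M_1$, and then $\tr_\un^GM_1=0$. The inclusion of $M_1$ in $M_0$ is a stable isomorphism.

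\medskip\noindent$\bullet$ {\bf Second step.} Let $f:M\to M''$ be obtained from $f_0$ by extending scalars to $K$. Tate cohomology commutes with this extension, so $f$ is a composite of $d+h$ ghosts of $\Lambda$-modules.

It suffices to show that $f=0$ in $\StMod(\Lambda)$. Indeed, a projective $\Lambda$-module is projective over $kG$. Moreover $f_0$ is the composite of $f$ with the inclusion $M_0\to M$, and with the map $M''\to M_0''$ given by a $k$-linear retraction $K\to k$.

\medskip\noindent$\bullet$ {\bf Third step.} Write $f=f_2f_1$, where $f_1:M\to M'$ is a composite of $d$ ghosts, and $f_2:M'\to M''$ is a composite of $h$ ghosts. By Proposition~\ref{factor}, the morphism $f_1$ factors through $\tau_M$. By Proposition~\ref{half}, it then factors through $X=X'\oplus\Omega X''$, where $X'$ and $X''$ are killed by $J^h$. By \ref{levels}, $X$ lies in $\C_h$. So $f_2$ vanishes on every morphism $X\to M'$, by Lemma~\ref{ghostlemma}. Hence $f=0$.
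\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
The value of $\gh\big(k(C_p)^n\big)$ is given by Theorem~\ref{main}. Let $C=\langle g\rangle$ be a central subgroup of order $p$ of $G$. Since $(g-1)^{p-1}kG\cong k(G/C)$, we have
$$\ell\ell(kG)\ge p-1+\ell\ell\big(k(G/C)\big).$$
By induction, the group algebra of a group of order $p^m$ has Loewy length at least $m(p-1)+1$. Apply this to $G/C$. Proposition~\ref{lower} then gives $\gh(kG)\ge\lfloor p/2\rfloor+(n-1)(p-1)$.
\end{proof}

\begin{rem}
The \emph{generating number} of \cite{CW} is at least the ghost number, and at most the length at which all composites of ghosts between arbitrary modules vanish. By Theorem~\ref{main}, the three numbers coincide for abelian $p$-groups.
\end{rem}

\section{Permutation resolutions}

In this section all modules are finite dimensional, and complexes are indexed homologically. Let $G$ be a finite group, and let $E=\langle g_1,\ldots,g_r\rangle$ be an elementary abelian $p$-subgroup of rank $r\ge1$.

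\npar\label{test} Choose a finite separable extension $k'$ of $k$ containing elements $\lambda_1,\ldots,\lambda_r$ which are linearly independent over $\F_p$. Let $J$ be the radical of $k'E$. We set
$$w=\sum_{i=1}^r\lambda_i(g_i-1),\qquad b=\lceil p/2\rceil,\qquad A=k'E/(w^b).$$
Let $H$ be a proper subgroup of $E$. By the choice of the $\lambda_i$, the image of $w$ in $k'(E/H)$ does not lie in the square of the radical. So it is part of a minimal set of generators of the radical, and $k'(E/H)$ is free over $k'[w]/(w^p)$.

For a bounded complex $X$ of $k'E$-modules, set
$$\Phi(X)=\bigoplus_{i\in\Z}\sHom\big(\Omega^iA,S(X)\big),$$
where $S$ is the functor of Lemma~\ref{stab}. As $k'E$ is commutative, $\Phi$ takes its values in graded $k'E$-modules. It sends triangles to long exact sequences. It has the following properties:
\begin{itemize}
\item $J\cdot\Phi(T)=0$ for every trivial module $T$.
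\item $\Phi\big(k'(E/H)\big)=0$ for $H<E$. Indeed, $A$ is induced from the subalgebra $k'[w]/(w^p)$, over which $k'(E/H)$ is free.
\item The degree zero part of $\Phi(A)$ is $k'E/(w^b,w^{p-b})=k'E/(w^{\lfloor p/2\rfloor})$. It is not killed by $J^n$, where
$$n=(r-1)(p-1)+\lfloor p/2\rfloor-1.$$
\end{itemize}

\npar Let $P$ be a bounded complex of permutation $k'E$-modules. Write $P_i=T_i\oplus Q_i$, where $T_i$ is trivial, and $Q_i$ is a sum of modules $k'(E/H)$ with $H<E$. We call $P$ \emph{reduced} if all the components $T_{i+1}\to T_i$ of the differential are zero. A non-zero component allows us to split off a contractible summand $k'\to k'$. So $P$ is homotopy equivalent to a reduced complex, concentrated in the same range of degrees.

\begin{lem}\label{pairs}
Let $P$ be a reduced complex concentrated in $2m$ consecutive degrees. Then $J^m\cdot\Phi(P)=0$.
\end{lem}
\begin{proof}
By filtering $P$, we may assume that $m=1$ and that $P=(P_1\to P_0)$. The value of $\Phi$ is unchanged when we divide by the subcomplex $Q_0$. The quotient is the direct sum of $T_1[1]$ and of the complex $Q_1\to T_0$, because $P$ is reduced. The inclusion of $T_0$ in this last complex induces an isomorphism on $\Phi$. So $\Phi(P)\cong\Phi(T_1[1])\oplus\Phi(T_0)$, which is killed by $J$.
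\end{proof}

\begin{proof}[Proof of Proposition~\ref{perm}]
For Assertion~1, view $A$ as a $kE$-module, and suppose that $\mathrm{Ind}_E^GA$ has a resolution of length $\ell$ by $p$-permutation modules. Restrict it to $E$, and extend scalars to $k'$. We obtain a reduced complex $P$ in degrees $0,\ldots,\ell$, which resolves a $k'E$-module $M$ having $A$ as a direct summand.

By \ref{test}, we have $J^n\cdot\Phi(P)\ne0$. So $\ell\ge2n$, by Lemma~\ref{pairs}. When $p=2$, this reads $\ell\ge2r-2$, as required.

Suppose that $p$ is odd and that $\ell=2n$. By Lemma~\ref{pairs}, $J^n$ kills $\Phi(P/P_0)$. Hence $J^n\cdot\Phi(M)$ is contained in the image of $\Phi(P_0)=\Phi(T_0)$. Project onto $\Phi(A)$, and look in degree zero. For each $u\in J^n$, we find that multiplication by $u$ on $A$ is stably equal to a map which factors through a trivial module.

Such a map sends $1$ into the socle of $A$, which lies in $w^{b-1}A$. Since $b-1=\lfloor p/2\rfloor$, the map is stably zero, by \ref{test}. So $J^n$ kills the degree zero part of $\Phi(A)$, a contradiction. Hence $\ell\ge2n+1=2r(p-1)-p$.

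For Assertion~2, let $p=2$ and $X_1=k\oplus kC_2$. The algebra $B=\End_{kC_2}(X_1)$ is the cohomological Mackey algebra of $C_2$. As $X_1$ contains all the indecomposable $kC_2$-modules, $B$ has global dimension at most $2$ (Auslander \cite{Au}).

The external tensor power $X=X_1^{\otimes r}$ is a permutation module for $G=(C_2)^r$, with $kG$ as a direct summand, and $\End_{kG}(X)\cong B^{\otimes r}$. The simple $B$-modules have dimension one, so those of $B^{\otimes r}$ are their tensor products. Thus $B^{\otimes r}$ has global dimension at most $2r$.

Any $kG$-module $M$ is the kernel of a map between free modules. So $\Hom_{kG}(X,M)$ is the kernel of a map between projective $\End_{kG}(X)$-modules, and it has a projective resolution of length at most $2r-2$. This resolution has the form $\Hom_{kG}(X,P)$, where $P$ is a complex of sums of direct summands of $X$. Since $kG$ is a direct summand of $X$, the complex $P$ is a resolution of $M$. Hence $\ppdim_k(G)\le2r-2$, and Assertion~1 gives equality.
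\end{proof}

\appendix
\section{Bounded below complexes and the stable category}

The following construction is standard (see \cite{BK}). Here $k$ is any field of characteristic $p$, and $G$ is any finite $p$-group. Complexes are indexed cohomologically.

\begin{lem}\label{stab}
There is a triangulated functor $S$ from the bounded below derived category of all $kG$-modules to $\StMod(kG)$, with the following properties:
\begin{enumerate}
\item On modules, $S$ is the canonical functor.
\item If $X$ is a bounded below complex of trivial modules, then $S(X)\in\C_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathsf{P}$ be an acyclic complex of projective $kG$-modules, whose module of cocycles $Z^0(\mathsf{P})$ is $k$. For a complex $X$, form $X\otimes_k\mathsf{P}$, with the diagonal action and the direct sum totalization. Its terms are projective. It is acyclic, because $\mathsf{P}$ is contractible over $k$.

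The functor $Z^0$ is a triangulated equivalence from the homotopy category of acyclic complexes of projective modules to $\StMod(kG)$. So $S(X)=Z^0(X\otimes_k\mathsf{P})$ defines a triangulated functor on the homotopy category. For a module $M$, we have $S(M)=M$. As a functor from complexes to modules, $S$ is exact, and it commutes with direct sums and increasing unions.

Let $X$ be acyclic and bounded below. Then $X$ is the union of its truncations $\tau^{\le j}X$. These are zero for small $j$, and their successive quotients are contractible. So $S(X)$ is the union of an increasing sequence of submodules, starting from zero, with projective successive quotients. Hence $S(X)$ is projective, and $S$ passes to the bounded below derived category.

Finally, a complex of trivial modules is homotopy equivalent to its cohomology, which is a direct sum of shifts of $k$. This gives Assertion~2.
\end{proof}

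\end{document}
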